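\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\apx}[1]{\bigskip\begin{center}{\large\bf #1}\end{center}}

\title{\bf Sharp Error Bounds for Mechanistic Models of Time-Averaged Spatial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Annual pollution maps can be modeled as averages of a multivariate Ornstein--Uhlenbeck process over a window of length $T$. In practice the covariance of this average is replaced by that of a simultaneous autoregressive (SAR) model. We find the optimal bounds on the resulting relative error for every stable drift matrix and every nonsingular noise covariance. The bounds depend only on $T/\tau$, where $\tau$ is an explicit turnover time. We also prove a converse with the optimal rate: the error is small for all windows of length at least $T$ if and only if $T/\tau$ is large. For upwind advection--diffusion with arbitrary bounded wind, we obtain the exact order of the worst-case error in terms of the P\'eclet number. In up to three dimensions we also bound the total variation distance between the two models from above and below, uniformly in the grid.
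\end{abstract}

\section{Introduction}

Air pollution is often reported as an annual average, although the processes that move and remove it act within days. \citet{Wikle} used this separation of time scales to model sulfate from coal-fired power plants. They described transport by an Ornstein--Uhlenbeck (OU) process and approximated the covariance of its time average by a simultaneous autoregressive (SAR) covariance, whose inverse is sparse. The same likelihood was later used to study the health effects of emission controls \citep{WZ}. Both analyses include wind, so their drift matrices are not symmetric.

Existing guarantees for the approximation are of two kinds. The first kind assumes symmetry. \citet{Wikle} bounded the absolute error for homogeneous diffusion with decay rate $\delta$. For the corresponding equation in continuous space, \citet[Proposition 1]{Bolin} bounded the relative error by $1/(\delta T)$. The second kind allows irreversible dynamics. For a stationary Markov process with singular-value gap $s$, \citet{Xu} showed that the variance of the time average of $g$ is within $4\operatorname{Var}(g)/(sT)^2$ of its long-run approximation. This measures the error against the variance of a snapshot, which can be much larger than the long-run variance that enters the SAR likelihood. For general dynamics, \citet{Wikle} asserted without proof that the approximation is good once the window allows the system to turn over many times.

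In this paper we make that assertion precise and prove it, together with its converse. We define a turnover time $\tau$ for every stable OU process. The inequality of \citet{Wikle} then holds without symmetry, with $1/\tau$ in place of $\delta$. We also determine the optimal lower and upper bounds on the ratio of the true variance to the SAR variance, for every window length. Conversely, no choice of drift makes the approximation accurate for all windows longer than $T$ unless $T$ is large compared with $\tau$. For transport models, $\tau=1/\delta$ when the wind is divergence-free, but converging winds can make $\tau$ much larger, and we determine by how much.

Section~\ref{sec:model} describes the models. Section~\ref{sec:general} states the results for general OU processes, and Section~\ref{sec:transport} treats advection--diffusion. Section~\ref{sec:disc} discusses their scope. All proofs are in the appendices.

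\section{Time-Averaged Concentrations from a Transport Process}
\label{sec:model}

Let $y_t\in\mathbb R^n$ be the stationary solution of
\[
dy_t=(-Ay_t+m)\,dt+\sigma B\,dW_t .
\]
Throughout, $A$ is \emph{stable}, meaning that its eigenvalues have positive real parts, and $Q=\sigma^2BB'$ is positive definite. The covariance of a snapshot is $\Sigma=\int_0^\infty e^{-At}Qe^{-A't}dt$, and it satisfies the Lyapunov equation
\begin{equation}
A\Sigma+\Sigma A'=Q. \label{eq:lyap}
\end{equation}
Extending a calculation of \citet{Doob}, \citet[Appendix A]{Wikle} showed that $T^{-1}\int_0^Ty_t\,dt\sim N(A^{-1}m,\Psi)$, where
\begin{equation}
\Psi=\Phi-\frac1{T^2}\Big[(I-e^{-AT})A^{-2}\Sigma+\Sigma(A')^{-2}(I-e^{-A'T})\Big],
\qquad \Phi=\frac1T(A'Q^{-1}A)^{-1}. \label{eq:psi}
\end{equation}
The SAR model replaces $\Psi$ by $\Phi$. When $Q=I$ and $A=\gamma D+\delta I$, with $D$ a symmetric diffusion matrix, they proved that
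\begin{equation}
\|\Psi-\Phi\|_2\le\frac{1-e^{-\delta T}}{T^2\delta^3}. \label{eq:old}
\end{equation}

A likelihood is sensitive to relative errors. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $\Phi^{-1}\Psi$, and define
\[
\varepsilon(T)=\max_j|\mu_j-1|=\max_{x\ne0}\Big|\frac{x'\Psi x}{x'\Phi x}-1\Big|,
\qquad \varepsilon_F(T)=\Big(\sum_j(\mu_j-1)^2\Big)^{1/2}.
\]
Write $\TV$ for the total variation distance between $N(A^{-1}m,\Psi)$ and $N(A^{-1}m,\Phi)$. By \citet[Theorem 1.1]{DMR},
\begin{equation}
\tfrac1{100}\min\{1,\varepsilon_F(T)\}\le\TV\le\tfrac32\min\{1,\varepsilon_F(T)\}. \label{eq:dmr}
\end{equation}
We use $|\cdot|$ for the Euclidean norm, $\|\cdot\|_2$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $\preceq$ for the positive semidefinite order.

\subsection{A Discrete Model for Advection and Diffusion}
\label{sec:grid}

Consider the grid $\prod_{k=1}^d\{1,\dots,n_k\}$ with spacing $h$, and write $i\sim j$ for neighboring cells. Let $v_{ij}\in[0,V]$ be the speed at which wind carries material from cell $i$ to cell $j$. The upwind finite volume scheme with zero flux at the boundary gives
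\begin{equation}
\begin{gathered}
A=\gamma D+C+\delta I,\qquad Q=\sigma^2I,\\
(Dx)_i=\frac1{h^2}\sum_{j\sim i}(x_i-x_j),\qquad
(Cx)_i=\frac1h\sum_{j\sim i}(v_{ij}x_i-v_{ji}x_j).
\end{gathered}\label{eq:transport}
\end{equation}
Here $\gamma>0$ is the diffusivity and $\delta>0$ is the deposition rate. No smoothness of the wind is assumed. We call the wind \emph{divergence-free} if $C\one=0$. Three summaries of the model will be used:
\[
\rho=\sqrt{\gamma/\delta},\qquad \Pe=\frac{V^2}{\gamma\delta},\qquad
N=\prod_{k=1}^d\min\Big\{n_k,\;1+\frac{n_kh}{\rho}\Big\}.
\]
The length $\rho$ is the diffusive range, and $\Pe$ is the P\'eclet number at the distance $V/\delta$ traveled before deposition. The quantity $N$ counts regions of diameter $\rho$ in the domain. It stays bounded when the grid on a fixed domain is refined.

\section{Approximating Time-Averaged Ornstein--Uhlenbeck Processes}
\label{sec:general}

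\subsection{The Turnover Time of an OU Process}

Let $\tau_1\ge\dots\ge\tau_n>0$ be the eigenvalues of $2Q^{-1}\Sigma$, and set
\[
\tau=\tau_1=2\max_{x\ne0}\frac{x'\Sigma x}{x'Qx},\qquad
\tau_F=\Big(\sum_j\tau_j^2\Big)^{1/2},\qquad u=\frac T\tau .
\]
We call $\tau$ the \emph{turnover time}. It compares the variance held by the system with the rate at which the noise supplies variance. In the setting of \eqref{eq:old}, $\Sigma=A^{-1}/2$ and $\tau=1/\delta$.

\subsection{Optimal Error Bounds}

\begin{theorem}\label{thm:main}
For every stable $A$, every positive definite $Q$ and every $T>0$,
\begin{gather}
\Big(1-\frac{1-e^{-u}}{u}\Big)\Phi\;\preceq\;\Psi\;\preceq\;\Big(1+\frac{1+e^{-u}}{u}\Big)\Phi, \label{eq:rel}\\
\|\Psi-\Phi\|_2\le\|Q\|_2\,\frac{\tau^3(1-e^{-u})}{T^2}, \label{eq:abs}\\
\varepsilon_F(T)\le(1+e^{-u})\frac{\tau_F}{T}. \label{eq:frob}
\end{gather}
For each pair $(\tau,T)$, all four constants are optimal, already for $n=2$.
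\end{theorem}

Inequality \eqref{eq:abs} contains \eqref{eq:old}. The lower factor in \eqref{eq:rel} is positive for every $T$ and is attained by a symmetric drift. The upper factor reflects irreversibility. For symmetric diffusion the SAR model overstates every variance, whereas a rotating drift can make it understate them. Combining \eqref{eq:dmr} and \eqref{eq:frob} gives $\TV\le3\tau_F/T$ for every stable model.

\subsection{Necessity of Repeated Turnover}

A small error at one window can be a coincidence. For example, if $Q=I$ and $A=\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$, then $\tau=1$ and $\Psi=\Phi$ whenever $T$ is a multiple of $\pi$; see \eqref{eq:rot}. As in the lower bounds of \citet{Xu}, we therefore consider a range of windows, and put
\[
\bar\varepsilon(T)=\sup_{t\ge T}\varepsilon(t).
\]
Let $\Omega(u)$ be the difference between the largest and smallest values of $e^{-t}\sin t$ on $[u,\infty)$. It is of order $e^{-u}$.

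\begin{theorem}\label{thm:conv}
For every stable $A$, every positive definite $Q$ and every $T>0$,
\begin{equation}
\frac{e^{-u}}{1100\,(1+u)}\le\bar\varepsilon(T)\le\frac{1+e^{-u}}{u}. \label{eq:conv}
\end{equation}
Over all models with a given value of $u$, in all dimensions, the supremum of $\bar\varepsilon(T)$ is $(1+e^{-u})/u$. The infimum is $\{1+O(1/u)\}\,\Omega(u)/(2u)$ as $u\to\infty$.
\end{theorem}

\subsection{Summary of the General Bounds}

Along any sequence of models and windows, with no restriction on the dimension,
\[
\bar\varepsilon(T)\to0\quad\text{if and only if}\quad T/\tau\to\infty .
\]
The shortest window beyond which the relative error stays below a small tolerance $\eta$ lies between $\{1-o(1)\}\,\tau\log(1/\eta)$ and $\{1+o(1)\}\,\tau/\eta$. Both extremes occur.

\section{Analysis of Advection and Diffusion}
\label{sec:transport}

We now express these bounds through the physical parameters of \eqref{eq:transport}. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $D$, and define
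\[
w=(A+\delta I)^{-1}\one,\qquad \nu^2=\sum_j(1+\rho^2\lambda_j)^{-2}.
\]
The vector $w$ is the steady concentration produced by a uniform source when the deposition rate is doubled. It can be computed with one sparse solve. Below, $K$ denotes a positive constant that depends only on $d$ and may change from line to line.

\begin{theorem}\label{thm:transport}
Every matrix $A$ in \eqref{eq:transport} is stable, and the following hold for every grid and every wind.
\begin{enumerate}
\item[(a)] We have $1/\delta\le\tau\le2\max_iw_i$ and $\varepsilon(T)\ge(1-e^{-\delta T})/(\delta T)$. If the wind is divergence-free, then $\tau=1/\delta$ and $\tau_F\le\nu/\delta$.
\item[(b)] We have $\tau\le K(1+\Pe)^d/\delta$. For fixed $\gamma,\delta,V$ and $\delta T\ge3$, the supremum of $\varepsilon(T)$ over grids and winds satisfies
\[
\frac{(1+\Pe)^d}{K\,\delta T}\le\sup\varepsilon(T)\le\frac{K(1+\Pe)^d}{\delta T}.
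\]
\item[(c)] If $d\le3$, there is $c>0$, depending only on $d$ and $\Pe$, such that for all $T>0$,
\[
c\min\Big\{1,\frac{\sqrt N}{\delta T}\Big\}\le\TV\le K(1+\Pe)^{3d/4}\,\frac{\sqrt N}{\delta T}.
\]
The exponent $3d/4$ cannot be lowered.
\end{enumerate}
\end{theorem}

By (b), a large value of $\delta T$ does not by itself justify the SAR model. This is so even though $\delta$ is the smallest real part of an eigenvalue of $A$ for every wind. By (c), when $\Pe$ is bounded, the two models merge in total variation exactly when $\delta T/\sqrt N\to\infty$. The required window thus grows like the square root of the size of the domain, and it stays bounded as the grid is refined.

The upper bounds remain valid if a nonnegative diagonal matrix is added to $A$, for instance to represent outflow at the boundary. Such a term decreases the nonnegative entries of $e^{-At}$ and $\Sigma$, so it cannot increase $\tau$ or $\tau_F$.

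\subsection{An Illustration on the Sulfate Grid}

\citet{Wikle} used a $70\times116$ grid with $T=1$ and $\delta=50$, and estimated $\gamma=1510$. Take these values with $h=1$, so that $\rho^2=30.2$, and suppose that the wind is divergence-free. Whatever its speed, \eqref{eq:rel} gives $0.98\,\Phi\preceq\Psi\preceq1.021\,\Phi$. Comparing the sum $\nu^2$ with integrals, using \eqref{eq:eig} below, gives
\[
\nu^2\le1+\frac{\pi(70+116)}{8\rho}+\frac{\pi\cdot70\cdot116}{16\rho^2}<68 .
\]
The Kullback--Leibler divergence of the true law from the SAR law is therefore
\[
\frac12\sum_j(\mu_j-1-\log\mu_j)\le\frac{\varepsilon_F(T)^2}{4\cdot0.98}<0.007,
\]
and Pinsker's inequality gives $\TV<0.06$. We have not evaluated the 2011 wind field, which need not be divergence-free. For that field, the vector $w$ would provide a direct bound on $\tau$.

\section{Discussion}
\label{sec:disc}

The turnover time $\tau$ determines when the SAR covariance is accurate in relative terms, for every stable OU process with nonsingular noise. In transport models it may exceed the deposition time $1/\delta$, because converging wind concentrates noise from a large region into a small one. The bound $\tau\le2\max_iw_i$ lets an analyst check this without solving a Lyapunov equation.

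Two limitations remain. The constant $c$ in Theorem~\ref{thm:transport}(c) has not been optimized in $\Pe$. Also, we compare the two laws at a common parameter value, under stationarity and with wind that is constant in time. The effect of the approximation on parameter estimates is a separate question.

\apx{Appendix A: Derivation of the Optimal Bounds}

Replacing $y_t$ by $Q^{-1/2}y_t$ leaves the $\tau_j$ and $\mu_j$ unchanged, and it multiplies $\Psi-\Phi$ on both sides by $Q^{-1/2}$. We may therefore take $Q=I$ in all the appendices. Then $\|\Sigma\|_2=\tau/2$ and $\|\Sigma\|_F=\tau_F/2$. Write $X=A^{-1}$ and $P_t=e^{-At}$.

\paragraph{An exact representation.}
Multiplying \eqref{eq:lyap} by $X$ and $X'$ gives $XX'=X\Sigma+\Sigma X'$, that is, $(X-\Sigma)(X-\Sigma)'=\Sigma^2$. Hence
\begin{equation}
X=\Sigma(I+U)\quad\text{with $U$ orthogonal},\qquad \|X\|_2\le\tau. \label{eq:U}
\end{equation}
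This is a Cayley transform of the familiar decomposition of $A\Sigma$ into $I/2$ and a skew-symmetric matrix \citep[see][]{KAT}. Since $X\Sigma A'=X-\Sigma=\Sigma U$, equation \eqref{eq:psi} yields
\begin{equation}
R_T:=-T^2A(\Psi-\Phi)A'=(I-P_T)\Sigma U+U'\Sigma(I-P_T'). \label{eq:R}
\end{equation}
Because $TA\Phi A'=I$, the eigenvalues of $R_T$ are $T(1-\mu_j)$. In particular, $\varepsilon(T)=\|R_T\|_2/T$ and $\varepsilon_F(T)=\|R_T\|_F/T$.

Let $\hat A=\Sigma^{-1/2}A\Sigma^{1/2}$. By \eqref{eq:lyap}, $\hat A+\hat A'=\Sigma^{-1}\succeq(2/\tau)I$, so $\|e^{-\hat At}\|_2\le e^{-t/\tau}$. Since $P_t\Sigma=\Sigma^{1/2}e^{-\hat At}\Sigma^{1/2}$,
\begin{equation}
\|P_t\Sigma\|_2\le\frac\tau2e^{-t/\tau},\qquad \|P_t\Sigma\|_F\le\frac{\tau_F}2e^{-t/\tau}. \label{eq:decay}
\end{equation}
For the second inequality, write $Z=e^{-\hat At}$ in an eigenbasis of $\Sigma$ and use
\[
\sum_{i,j}\tau_i\tau_jZ_{ij}^2\le\frac12\sum_{i,j}(\tau_i^2+\tau_j^2)Z_{ij}^2\le\tau_F^2\|Z\|_2^2 .
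\]

\paragraph{The upper bounds.}
Equations \eqref{eq:R} and \eqref{eq:decay} give $\|R_T\|_2\le\tau(1+e^{-u})$ and $\|R_T\|_F\le\tau_F(1+e^{-u})$. This proves the right side of \eqref{eq:rel}, and \eqref{eq:frob}. Next, $(I-P_T)X^2\Sigma=X\int_0^TP_t\Sigma\,dt$ has norm at most $\tau^3(1-e^{-u})/2$. This proves \eqref{eq:abs}.

\paragraph{The lower bound.}
Rescale time so that $\tau=1$ and $T=u$, and put
\[
f(z)=\frac{1-e^{-T}}{z}-\frac{1-e^{-Tz}}{z^2}.
\]
Using \eqref{eq:psi} and $T\Phi=X\Sigma+\Sigma X'$, we obtain
\[
T^2\Big\{\Psi-\Big(1-\frac{1-e^{-T}}T\Big)\Phi\Big\}
=f(A)\Sigma+\Sigma f(A)'=\Sigma^{1/2}\{f(\hat A)+f(\hat A)'\}\Sigma^{1/2}.
\]
We show that $f(\hat A)+f(\hat A)'\succeq0$ by reducing to scalars, in the manner of the inequality of \citet{vN}. For $\omega=\tan\theta$ with $|\theta|<\pi/2$,
\begin{align*}
\re f(1+i\omega)
&=\cos^2\theta\,\big\{1-e^{-T}-\cos2\theta+e^{-T}\cos(2\theta+\omega T)\big\}\\
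&=2\cos^2\theta\,\big\{\sin^2\theta-e^{-T}\sin^2(\theta+\omega T/2)\big\}.
\end{align*}
This is nonnegative, because
\[
|\sin(\theta+\omega T/2)|\le|\sin\theta|+\tfrac12|\omega|T\cos\theta=(1+T/2)|\sin\theta|\le e^{T/2}|\sin\theta| .
\]
It is also $O(\omega^{-2})$. For $\re z>1$ we have
\[
f(z)=\frac1\pi\int_{-\infty}^\infty\frac{\re f(1+i\omega)}{z-1-i\omega}\,d\omega .
\]
Indeed, both sides are analytic, have the same real part by Poisson's formula, and vanish as $z\to+\infty$. Apply this identity to $\hat A+\epsilon I$ with $\epsilon>0$. The matrix $Y=\hat A+(\epsilon-1-i\omega)I$ satisfies $Y+Y^*\succeq2\epsilon I$, so
\[
Y^{-1}+(Y^{-1})^*=Y^{-1}(Y+Y^*)(Y^{-1})^*\succeq0 .
\]
Integrating against $\re f(1+i\omega)\ge0$ and letting $\epsilon\downarrow0$ proves the claim.

\paragraph{Optimality.}
Take $A=\left(\begin{smallmatrix}1&-\omega\\ \omega&1\end{smallmatrix}\right)$ with $\omega=\tan\theta$. Then $\Sigma=I/2$ and $\tau=1$. Identifying $A$ with $1+i\omega$ identifies $U$ with $e^{-2i\theta}$, so
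\begin{equation}
R_T=\{\cos2\theta-e^{-T}\cos(2\theta+\omega T)\}\,I. \label{eq:rot}
\end{equation}
At $\omega=0$, equality holds in \eqref{eq:abs} and on the left of \eqref{eq:rel}. As $\omega\to\infty$ along $\omega T\in\pi+2\pi\mathbb Z$, we have $R_T\to-(1+e^{-T})I$. Thus the right side of \eqref{eq:rel} and the bound \eqref{eq:frob} are also optimal. Other values of $\tau$ follow by rescaling time. \qed

\apx{Appendix B: Derivation of the Converse}

The upper bound in \eqref{eq:conv} and its optimality follow from Theorem~\ref{thm:main}, since $(1+e^{-u})/u$ is decreasing. For the lower bound, take $\tau=1$ and set
\[
R=\Sigma U+U'\Sigma,\qquad \kappa=\|R\|_2,\qquad \eta=\bar\varepsilon(u).
\]
By \eqref{eq:R} and \eqref{eq:decay}, $\|R_t-R\|_2\le e^{-t}$. Hence
\begin{equation}
\kappa\le\eta t+e^{-t}\qquad(t\ge u). \label{eq:kappa}
\end{equation}
Let $x$ be a unit vector with $\Sigma x=x/2$. The main step is to show that when $\kappa$ is small, the error in direction $x$ must behave like that of the example \eqref{eq:rot} with $\omega=1$. Precisely,
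\begin{equation}
\big|x'R_tx-x'Rx-e^{-t}\sin t\big|\le(9+5t)e^{-t}\kappa\qquad(t\ge0). \label{eq:rigid}
\end{equation}

\paragraph{An approximate quadratic relation.}
Put $z=U'x$ and $r=\{(X')^2-X'+I/2\}x$. By \eqref{eq:U}, $X'x=(x+z)/2$ and $X'z=\Sigma z+U'\Sigma z$. Also $Rz=x/2+U'\Sigma z$. Therefore
\[
2r=X'z-X'x+x=Rz-(I/2-\Sigma)z .
\]
From $Rx=\Sigma Ux+z/2$ and $URz=Ux/2+\Sigma z$, we get
\[
(I+2\Sigma)(I/2-\Sigma)z=Rx-2\Sigma URz .
\]
Since $\|(I+2\Sigma)^{-1}\|_2\le1$ and $\|(I+2\Sigma)^{-1}2\Sigma\|_2\le1/2$, it follows that $|(I/2-\Sigma)z|\le3\kappa/2$. Hence $|r|\le5\kappa/4$.

\paragraph{A forced oscillator.}
Define
\[
g(t)=x'P_t\Sigma Ux,\qquad q(t)=x'X^2P_tx,\qquad \xi(t)=r'P_tx .
\]
Then $x'R_tx=x'Rx-2g(t)$ and $g(0)=x'Rx/2$. By \eqref{eq:decay}, $|P_tx|=2|P_t\Sigma x|\le e^{-t}$, so $|\xi(t)|\le\frac54\kappa e^{-t}$. We have $\dot q=-x'XP_tx$ and $\ddot q=x'P_tx$. Using $\Sigma U=X-\Sigma$, we find
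\[
q+\dot q+\ddot q/2=\xi,\qquad g=-\dot q-\ddot q/2=q-\xi .
\]
In particular, $|q(0)|\le7\kappa/4$. Also $\dot q(0)=-1/2-g(0)$. The function $\tilde q=e^tq$ solves $\ddot{\tilde q}+\tilde q=2e^t\xi$, so
\[
\tilde q(t)=q(0)(\cos t+\sin t)+\dot q(0)\sin t+2\int_0^t\sin(t-s)\,e^s\xi(s)\,ds .
\]
Thus $|\tilde q(t)+\frac12\sin t|\le(3+\frac52t)\kappa$. It follows that $|e^tg(t)+\frac12\sin t|\le(\frac{17}4+\frac52t)\kappa$, which proves \eqref{eq:rigid}.

\paragraph{The lower bound.}
Choose $t\in[u,u+\pi)$ with $|\sin t|=1$. Then $t\ge\pi/2$, so $(9+5t)e^{-t}\le4$, and \eqref{eq:rigid} gives $e^{-t}\le\eta t+5\kappa$. Apply \eqref{eq:kappa} at $t+3$ and use $5e^{-3}\le1/4$. This gives
\[
\tfrac34e^{-u-\pi}\le\tfrac34e^{-t}\le(6t+15)\eta\le34(1+u)\eta .
\]
Since $\frac43\cdot34\,e^\pi<1100$, this proves \eqref{eq:conv}.

\paragraph{The asymptotic infimum.}
The maximum and minimum of $e^{-t}\sin t$ on $[u,\infty)$ are attained in $[u,u+2\pi]$, and $e^{-u-2\pi}\le\Omega(u)\le2e^{-u}$. If $\eta\ge e^{-u}/u$, then $\eta\ge\Omega(u)/(2u)$. Otherwise $\kappa\le2e^{-u}$ by \eqref{eq:kappa}. Subtracting \eqref{eq:rigid} at the two extreme points then gives
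\[
2(u+2\pi)\eta\ge\Omega(u)-O(ue^{-2u}).
\]
For the matching example, choose $\theta\in(0,\pi/2)$ in \eqref{eq:rot} so that $-\cos2\theta$ is the midpoint of the two extreme values. Then $\theta=\pi/4+O(e^{-u})$ and $\omega=1+O(e^{-u})$. Hence
\[
R_t=\big\{\cos2\theta+e^{-t}\sin t+O\big((1+t)e^{-t-u}\big)\big\}I,
\]
and $u\eta\le\Omega(u)/2+O(ue^{-2u})$. \qed

\apx{Appendix C: Upper Bounds for the Transport Model}

\paragraph{Conservation of mass.}
The off-diagonal entries of $A$ are nonpositive, and $A'\one=\delta\one$. Thus $P_t$ has nonnegative entries, and each of its columns sums to $e^{-\delta t}$. It follows that $A$ is stable, that $\Sigma$ has nonnegative entries, and that
\begin{equation}
\Sigma\one=\int_0^\infty e^{-\delta t}P_t\one\,dt=w,\qquad \one'w=\frac n{2\delta}. \label{eq:w}
\end{equation}
The norm $\|\Sigma\|_2$ lies between the average and the largest row sum of $\Sigma$, so $1/\delta\le\tau\le2\max_iw_i$. By \eqref{eq:R} and \eqref{eq:w}, $\one'R_T\one=n(1-e^{-\delta T})/\delta$. This gives the lower bound on $\varepsilon(T)$ in (a).

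Let $e_1,\dots,e_n$ be orthonormal, with $\Sigma e_j=\tau_je_j/2$, and put $a_j=e_j'De_j$. By \eqref{eq:lyap},
\begin{equation}
1/\tau_j=e_j'Ae_j=\delta+\gamma a_j+e_j'Ce_j. \label{eq:diag}
\end{equation}
Jensen's inequality gives $\sum_j(1+\rho^2a_j)^{-2}\le\nu^2$. Eigenvalue bounds of this type for Lyapunov equations are classical \citep[see][]{Komaroff}.

If $C\one=0$, then $w=\one/(2\delta)$, so $\tau=1/\delta$. In this case $C+C'$ has zero row sums and nonpositive off-diagonal entries, so it is positive semidefinite. Then \eqref{eq:diag} gives $\tau_F\le\nu/\delta$, which completes (a).

\paragraph{Rough and smooth directions.}
For a general wind, $(C'x)_i=h^{-1}\sum_{j\sim i}v_{ij}(x_i-x_j)$. By the Cauchy--Schwarz inequality,
\begin{equation}
|C'x|^2\le4dV^2\,x'Dx. \label{eq:C}
\end{equation}
Call an index $j$ \emph{rough} if $\gamma^2a_j\ge16dV^2$, and \emph{smooth} otherwise. For rough $j$, equations \eqref{eq:diag} and \eqref{eq:C} give $1/\tau_j\ge\delta+\gamma a_j/2$. Hence
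\begin{equation}
\tau_j\le1/\delta\quad(j\text{ rough}),\qquad \sum_{j\text{ rough}}\tau_j^2\le4\nu^2/\delta^2. \label{eq:rough}
\end{equation}

To treat the smooth directions, set
\[
\ell=\frac{\rho}{12\sqrt{d(1+\Pe)}},\qquad L=3d\rho\sqrt{1+\Pe},\qquad b=\lceil\ell/h\rceil .
\]
Divide the $k$th axis into intervals containing between $\min(n_k,b)$ and $2b-1$ cells. Products of these intervals form blocks $\mathcal B$. Let $\Pi$ be the orthogonal projection that averages over each block.

The eigenvalues of $D$ are $\sum_k4h^{-2}\sin^2\{\pi l_k/(2n_k)\}$, with integers $0\le l_k<n_k$. The eigenvalue $\lambda$ with index $(l_k)$ therefore satisfies
\begin{equation}
4\sum_k\Big(\frac{l_k}{n_kh}\Big)^2\le\lambda\le\pi^2\sum_k\Big(\frac{l_k}{n_kh}\Big)^2. \label{eq:eig}
\end{equation}
If $b=1$, then $\Pi=I$. If $b\ge2$, every side of a block has length at most $(2b-1)h<4\ell$. Applying \eqref{eq:eig} within each block gives $|x-\Pi x|^2\le4\ell^2x'Dx$. For smooth $j$ we have $4\ell^2a_j\le4/9$, and so
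\begin{equation}
|\Pi e_j|^2\ge1/2. \label{eq:smooth}
\end{equation}

\paragraph{The mass in a block.}
Fix a block $\mathcal B$ and a cell $i^0\in\mathcal B$, and let $\beta=\log(1+h/L)$. Define $\phi(i)=\prod_k\phi_k(i_k)$, where
\[
\phi_k(l)=
\begin{cases}
\cosh\{\beta(l-\frac12)\}\big/\cosh\{\beta(i^0_k-\frac12)\},& l\le i_k^0,\\[3pt]
\cosh\{\beta(n_k+\frac12-l)\}\big/\cosh\{\beta(n_k+\frac12-i_k^0)\},& l\ge i_k^0 .
\end{cases}
\]
These functions satisfy
\[
e^{-\beta|l-i_k^0|}\le\phi_k(l)\le\min\{1,\,2e^{-\beta|l-i_k^0|}\},
\]
and neighboring values differ by a factor of at most $e^\beta=1+h/L$. Moreover,
\[
\sum_{l'\sim l}\{\phi_k(l')-\phi_k(l)\}\le(2\cosh\beta-2)\,\phi_k(l)\le(h/L)^2\phi_k(l).
\]
At $l=i_k^0$ the sum is nonpositive. Elsewhere the first inequality is an equality, including at the endpoints, because $\cosh$ is even. Consequently, entrywise,
\[
-(\gamma D+C')\phi\le d\Big(\frac\gamma{L^2}+\frac{2V}L\Big)\phi\le\delta\phi,
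\qquad\text{so}\qquad (A+\delta I)'\phi\ge\delta\phi .
\]
Since $w\ge0$, we obtain
\[
\delta\,\phi'w\le\phi'(A+\delta I)w=\phi'\one\le\prod_k\min\{n_k,\,2+4L/h\}.
\]
On $\mathcal B$ we have $|i_k-i_k^0|\le2(b-1)<2\ell/h$, so $\phi\ge e^{-2d\ell/L}\ge e^{-1}$ there. Also $|\mathcal B|\ge\prod_k\min(n_k,b)$ and $b\ge\max(1,\ell/h)$. Therefore
\begin{equation}
\frac1{|\mathcal B|}\sum_{i\in\mathcal B}w_i\le\frac e\delta\Big(2+\frac{4L}\ell\Big)^d\le\frac{K(1+\Pe)^d}\delta. \label{eq:block}
\end{equation}

\paragraph{The bound on $\tau$.}
If the index $1$ is rough, then $\tau\le1/\delta$. Otherwise, $\Sigma\succeq(\tau/2)e_1e_1'$ and \eqref{eq:smooth} give $\tau\le4\|\Pi\Sigma\Pi\|_2$. The matrix $\Pi\Sigma\Pi$ is symmetric with nonnegative entries. Its row sums are the entries of $\Pi w$, which are bounded in \eqref{eq:block}. Hence $\tau\le K(1+\Pe)^d/\delta$. Since $\varepsilon(T)\le2\tau/T$, the upper bounds in (b) follow.

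\paragraph{The bound on $\tau_F$.}
By \eqref{eq:smooth}, \eqref{eq:w} and the nonnegativity of the entries of $\Sigma$,
\[
\sum_{j\text{ smooth}}\tau_j\le4\tr(\Pi\Sigma)
=4\sum_{\mathcal B}\frac{\one_{\mathcal B}'\Sigma\one_{\mathcal B}}{|\mathcal B|}
\le\frac{2n}{\delta\min|\mathcal B|}\le\frac2\delta\Big(\frac\rho\ell\Big)^dN .
\]
Multiplying by the bound on $\tau$ gives
\[
\sum_{j\text{ smooth}}\tau_j^2\le K(1+\Pe)^{3d/2}N/\delta^2 .
\]
For nonnegative $s_k$ we have $(1+\sum_ks_k)^d\ge\prod_k(1+s_k)$. Thus, for $d\le3$, \eqref{eq:eig} yields
\[
\nu^2\le\prod_k\sum_{l=0}^{n_k-1}\Big\{1+\frac{4\rho^2l^2}{(n_kh)^2}\Big\}^{-2/d}\le KN,
\]
because $\int_0^\infty(1+s^2)^{-2/d}ds<\infty$. Together with \eqref{eq:rough}, this gives $\tau_F\le K(1+\Pe)^{3d/4}\sqrt N/\delta$. The upper bound in (c) now follows from $\TV\le3\tau_F/T$. \qed

\apx{Appendix D: Lower Bounds for the Transport Model}

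\paragraph{Total variation for an arbitrary wind.}
Let $x$ be a unit eigenvector of $D$ with eigenvalue at most $(c_0/\rho)^2$, and put $r=A'x-\delta x$. By \eqref{eq:C},
\[
|r|\le\delta\big(c_0^2+2c_0\sqrt{d\,\Pe}\big).
\]
Using the bound on $\tau$, choose $c_0\in(0,1]$, depending only on $d$ and $\Pe$, so that $\tau|r|\le1/8$. The identities $x'AXx=1$ and $2x'A\Sigma x=1$ then give
\[
\delta\,x'Xx\ge7/8,\qquad 2\delta\,x'\Sigma x\le9/8 .
\]
Thus $g(t)=x'P_t\Sigma Ux$ satisfies $g(0)\ge5/(16\delta)$. By \eqref{eq:decay}, it also satisfies
\[
\dot g=-\delta g-r'P_t\Sigma Ux\le-\delta g+1/16 .
\]
It follows that
\[
x'R_Tx=2\{g(0)-g(T)\}\ge\frac{1-e^{-\delta T}}{2\delta}.
\]
Let $c_1=c_0/(\pi\sqrt d)$. By \eqref{eq:eig}, the number of orthonormal eigenvectors of this kind is at least
\[
\prod_k\min\{n_k,\,1+\lfloor c_1n_kh/\rho\rfloor\}\ge(c_1/2)^dN .
\]
Summing $(x'R_Tx)^2$ over them gives
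\[
\varepsilon_F(T)\ge(c_1/2)^{d/2}\sqrt N\;\frac{1-e^{-\delta T}}{2\delta T}.
\]
The lower bound in (c) follows from \eqref{eq:dmr}, treating $\delta T\le1$ and $\delta T>1$ separately and using $N\ge1$.

\paragraph{Wind blowing into a corner.}
For $V=0$, the lower bound in (b) follows from (a). Suppose $V>0$, and take
\[
h=\frac{4d\gamma}V,\qquad n_1=\dots=n_d=\Big\lceil\frac{\Pe}{16d^2}\Big\rceil .
\]
Then $(n_1-1)h\le V/(4d\delta)$. Set $v_{ij}=V$ when $j$ is obtained from $i$ by lowering one coordinate, and $v_{ij}=0$ otherwise. Let $o=(1,\dots,1)$ be the corner cell.

By \eqref{eq:w}, $p=2\delta w/n$ is a probability vector, and $(\gamma D+C)p=2\delta(\one/n-p)$. Fix $k$, and let $s_i=(i_k-1)h$. The $i$th entry of $(\gamma D+C')s$ is at least $V1\{i_k>1\}-\gamma/h$. Taking the inner product with $p$ gives
\[
V\sum_{i:\,i_k>1}p_i\le\frac\gamma h+\frac{2\delta\,\one's}{n}
=\frac\gamma h+\delta(n_1-1)h\le\frac V{2d}.
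\]
Summing over $k$ shows that $p_o\ge1/2$, so $w_o\ge n/(4\delta)$. By the Cauchy--Schwarz inequality,
\[
\Sigma_{oo}\ge\frac{w_o^2}{\one'\Sigma\one}\ge\frac n{8\delta}.
\]
Every entry of $P_t$ lies in $[0,e^{-\delta t}]$. Hence $(P_T\Sigma)_{oo}=\int_0^\infty(P_{T+t}P_t')_{oo}\,dt\le ne^{-\delta T}/(2\delta)$. For $\delta T\ge3$, equation \eqref{eq:R} now gives
\[
-(R_T)_{oo}=2\Sigma_{oo}-2(P_T\Sigma)_{oo}-2\int_0^T(P_t)_{oo}\,dt
\ge\frac{n/4-ne^{-3}-2}{\delta}\ge\frac{n/5-2}\delta .
\]
Combining this with (a), we obtain
\[
\delta T\,\varepsilon(T)\ge\max\{n/5-2,\;0.95\}\ge\frac n{20}\ge\frac{(1+\Pe)^d}K .
\]
This completes (b).

Finally, let $\Pe\to\infty$ in this example, with $\delta T=\Pe^d$. Then $\varepsilon_F(T)\ge\varepsilon(T)\ge1/K$, so $\TV$ stays bounded away from zero by \eqref{eq:dmr}. On the other hand, $N\le(1+n_1h/\rho)^d\le K\,\Pe^{d/2}$. With any exponent below $3d/4$, the upper bound in (c) would therefore tend to zero. Hence that exponent cannot be lowered. \qed

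\end{document}
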